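\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathscr L}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dist}{\operatorname{dist}}

\title{Pointwise Maximal Regularity for Superquadratic Ergodic Mean-field Games
Systems with Arbitrary Coupling Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximal regularity for viscous Hamilton--Jacobi equations yields strong solutions
of ergodic mean-field games with coupling $m^\alpha$ up to the critical exponent
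$\gamma'/(d-2-\gamma')$. Beyond it, the known integrability of $m^\alpha$ lies in
a range where maximal regularity fails for the single equation. We prove that it
holds for the system. For every dimension, every $\alpha>0$ and every homogeneous
convex Hamiltonian of degree $\gamma>2$ with nondegenerate Hessian, there is a
unique strong solution, its density is bounded away from zero, and
\[
 |D^2u|+|Du|^\gamma+|D\log m|^{\gamma'}\le C\,m^\alpha .
\]
Moreover, $u\in W^{2,q}$ for the dimension-free exponent
$q=1+1/\alpha+2/\gamma'$, the function $m^{-\alpha/\gamma'}$ is Lipschitz, and
the solution is classical outside the zero set of this function. The main step
is an a priori Morrey estimate at the critical scaling. It is obtained by
comparison, at large amplitude, with an equation of $p$-Laplace type.
\end{abstract}

\section{Introduction}

We study the ergodic mean-field games system
\begin{equation}\label{mfg}
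\begin{cases}
-\Delta u+H(Du)+\lambda=m^\alpha+V(x)&\text{in }\T^d,\\
-\Delta m-\dv\bigl(m\,DH(Du)\bigr)=0&\text{in }\T^d,\\
m\ge0,\quad \int_{\T^d}m\,dx=1,\quad \int_{\T^d}u\,dx=0,
\end{cases}
\end{equation}
where $d\ge2$, $\alpha>0$ and $V\in C^2(\T^d)$. The Hamiltonian satisfies
\begin{equation}\label{H}
\begin{gathered}
H\in C^\infty(\R^d\setminus\{0\})\text{ is positively homogeneous of degree }\gamma>2,\\
D^2H(\xi)>0\quad\text{for }\xi\ne0 .
\end{gathered}
\end{equation}
The model is $H(\xi)=|\xi|^\gamma$, but no symmetry is assumed. Such systems
describe long-run equilibria of a large population of agents who dislike crowds
\cite{LL,HMC}. A basic question, going back to P.-L.~Lions, is how regular the
equilibrium is when the coupling grows fast; see the survey \cite{Goffi}.

The usual approach treats the two equations separately. Let
$\gamma'=\gamma/(\gamma-1)$. Lions conjectured that a bound for
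$-\Delta u+|Du|^\gamma$ in $L^q$ controls $D^2u$ and $|Du|^\gamma$ in $L^q$ when
$q>q_c:=d/\gamma'$. This was proved by Cirant and Goffi \cite{CG}, and locally by
Cirant and Verzini \cite{CV}. The endpoint $q=q_c$ was treated under
equi-integrability assumptions in \cite{CGL} and by Kong \cite{Kong}. Without
such assumptions the estimate is false for $q\le q_c$ \cite{CG,Kong}.
Monotonicity of the coupling gives $m^{(1+\alpha)/2}\in H^1$. For $d>2+\gamma'$,
Sobolev's inequality then places $m^\alpha$ in $L^{q_c}$ precisely when
\[
 \alpha\le\alpha_*:=\frac{\gamma'}{d-2-\gamma'} .
\]
We set $\alpha_*=\infty$ if $d\le2+\gamma'$.

This threshold limits the existing theory. Classical solutions were obtained for
$\alpha<\gamma'/d$ in \cite{PV}, for $\alpha<\gamma'/(d-\gamma')$ in
\cite{Cirant}, and for $\alpha<\alpha_*$ by Goffi and Pediconi \cite{GP}. Kong
\cite{Kong} reached $\alpha=\alpha_*$, with a solution in $W^{2,q_c}$. All
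exponents are allowed for the purely quadratic Hamiltonian, through the
Hopf--Cole transformation \cite{CLLP}, and for $\gamma<d/(d-1)$ \cite{Cirant}.
For $\gamma>2$ and $\alpha>\alpha_*$, to our knowledge, only weak solutions are
available in general, by the methods of \cite{CGPT,FG}. These methods give
neither continuity of $u$ nor positivity of $m$, and they do not yield the
Hamilton--Jacobi equation as an equality between functions.

We show that maximal regularity holds for \eqref{mfg} at every exponent, and in
pointwise form. Set
\[
 \mu=2-\gamma'=\frac{\gamma-2}{\gamma-1},\qquad
 \beta=\frac{\gamma'}{\alpha},\qquad
 \sigma=\gamma'+\beta,\qquad q_0=1+\frac1\alpha .
\]
The equations with $V-\lambda=0$ are invariant under
$(u,m)\mapsto(r^{-\mu}u(r\,\cdot),r^\beta m(r\,\cdot))$. We call $(u,\lambda,m)$
a \emph{strong solution} of \eqref{mfg} if $D^2u$, $|Du|^\gamma$ and $m^\alpha$
belong to $L^{q_0}(\T^d)$, the first equation holds a.e., and the second holds in
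distributions.

\begin{theorem}\label{thm1}
Let $d\ge2$, $\alpha>0$ and $V\in C^2(\T^d)$, and assume \eqref{H}. Then
\eqref{mfg} has a unique strong solution. There are a closed null set
$\Sigma\subset\T^d$ and a constant $C=C(d,\alpha,H,\|V\|_{C^2})$ such that
$u,m\in C^2(\T^d\setminus\Sigma)$ and
\begin{equation}\label{pointwise}
 m\ge\frac1C,\qquad
 |D^2u|+|Du|^\gamma+|D\log m|^{\gamma'}\le C\,m^\alpha
 \qquad\text{in }\T^d\setminus\Sigma .
\end{equation}
The function $m^{-\alpha/\gamma'}$ extends to a Lipschitz function on $\T^d$ whose
zero set is $\Sigma$. Moreover, for all $x\in\T^d$ and $0<r\le1$,
\begin{equation}\label{morrey}
 [u]_{C^{0,\mu}(\T^d)}\le C,\qquad
 \fint_{B_r(x)}m^{1+\alpha}\le C\,r^{-\sigma}.
\end{equation}
\end{theorem}

By \eqref{pointwise}, the linear estimate
$\|D^2u\|_{L^s}+\||Du|^\gamma\|_{L^s}\le C\|m^\alpha\|_{L^s}$ holds for every
$s\in[1,\infty]$, on both sides of Lions' threshold. Our second result gives a
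range of $s$ in which the right-hand side is finite.

\begin{theorem}\label{thm2}
Under the assumptions of Theorem~\ref{thm1}, let
\[
 q_\alpha=1+\frac1\alpha+\frac2{\gamma'} .
\]
Then
\begin{equation}\label{maxreg}
 \|u\|_{W^{2,q_\alpha}(\T^d)}+\bigl\||Du|^\gamma\bigr\|_{L^{q_\alpha}(\T^d)}
 +\|m^\alpha\|_{L^{q_\alpha}(\T^d)}\le C .
\end{equation}
If $\alpha\le\alpha_*$, then $\Sigma=\emptyset$ and the solution is classical. If
$\alpha>\alpha_*$, then $\mathcal H^{d-2-\sigma}(\Sigma)=0$.
\end{theorem}

\begin{remark}
The exponent $q_\alpha$ does not depend on $d$, and $q_\alpha>2$. It equals $q_c$
when $\alpha=\alpha_*$. Thus Theorem~\ref{thm2} contains
\cite[Theorem~1.2]{Kong} and shows that the solution found there is classical.
For $\alpha>\alpha_*$, the exponent $q_\alpha$ is smaller than $q_c$, but larger
than the exponent $q_0d/(d-2)$ given by Sobolev's inequality. The H\"older
estimate in \eqref{morrey} is the one that \cite{DP} derives from a source in
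$L^{q_c}$; here no such information on the source is available.
\end{remark}

\begin{remark}
We do not decide whether $\Sigma$ is empty for $\alpha>\alpha_*$. What we prove is
that the only possible singularity is blow-up of the density, at the self-similar
rate in the sense of \eqref{pointwise} and \eqref{morrey}. The assumption
$\gamma>2$ is used throughout the proof.
\end{remark}

The new ingredient is the estimate \eqref{morrey}. Suppose that the energy in a
ball is much larger than the scaling allows. After normalization, the viscosity
is then small, and the solution is close to a solution of the first-order system.
That system is a scalar equation of $p$-Laplace type, whose solutions have bounded
gradient. Hence the energy cannot keep concentrating. This compactness scheme is
modelled on Avellaneda and Lin \cite{AL}. The link between stationary first-order
games and quasilinear equations is also used in \cite{ADGU}. Once \eqref{morrey}
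is known, we show that small mass in a ball implies regularity there. Finally,
\eqref{morrey} shows that balls of large mass are too few to block the propagation
of positivity. It follows that $m(x)^{-1/\beta}$ is comparable to the radius of
regularity at $x$, which gives \eqref{pointwise}.

Section~\ref{s2} collects preliminary estimates and constructs a weak solution.
Section~\ref{s3} proves \eqref{morrey}, and Section~\ref{s4} proves regularity on
balls of small mass. Theorems~\ref{thm1} and~\ref{thm2} are proved in
Section~\ref{s5}.

\section{Preliminary results}\label{s2}

Functions on $\T^d$ are identified with periodic functions on $\R^d$. Unless
stated otherwise, positive constants $C,c$ depend only on $d$, $\alpha$, $H$ and
$\|V\|_{C^2}$. We write $v_h$ for the standard mollification of $v$ at scale $h$,
and $\mathcal M$ for the Hardy--Littlewood maximal operator. Set $p=\gamma q_0$.
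For $m\ge0$ and $w\in\R^d$, define
\[
 \LL(m,w)=\sup_{\xi\in\R^d}\{-w\cdot\xi-mH(\xi)\},\qquad
 e=\LL(m,w)+m^{1+\alpha}.
\]
The function $\LL$ is convex, lower semicontinuous and comparable to
$|w|^{\gamma'}m^{1-\gamma'}$. The supremum is attained at $\xi$ exactly when
$w=-mDH(\xi)$, and then $\LL=(\gamma-1)mH(\xi)$. In particular,
\begin{equation}\label{flux}
 |w|\le C\LL^{1/\gamma'}m^{1/\gamma},\qquad |w|^{p'}\le Ce .
\end{equation}

Besides linear elliptic theory \cite{GT}, we use the following classical
estimate.

\begin{theorem}[\cite{DiB,Tol,FF}]\label{plap}
Let $\mathcal F\in C^2(\R^d)$ satisfy
$c|\xi|^{p-2}I\le D^2\mathcal F(\xi)\le C|\xi|^{p-2}I$, with $p>2$. If
$v\in W^{1,p}(B_1)$ is a weak solution of $\dv D\mathcal F(Dv)=0$, then
$\sup_{B_{1/2}}|Dv|^p\le C\int_{B_1}|Dv|^p$.
\end{theorem}

The first estimate in the next lemma is due to Dall'Aglio and Porretta \cite{DP}.

\begin{lemma}\label{sub}
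Let $\nu>0$ and $0\le F\in L^1(\Omega)$. Suppose that $u\in W^{1,\gamma}(\Omega)$
satisfies $-\nu\Delta u+H(Du)\le F$ in distributions. If
$B_{2r}(x)\subset\Omega$, then
\begin{equation}\label{sub1}
 \fint_{B_r(x)}|Du|^\gamma\le C\fint_{B_{2r}(x)}F+C(\nu/r)^{\gamma'} .
\end{equation}
If $x$ is also a Lebesgue point of $u$, then
\begin{equation}\label{sub2}
 \Bigl|u(x)-\fint_{B_r(x)}u\Bigr|
 \le Cr\bigl(\mathcal M(F1_\Omega)(x)\bigr)^{1/\gamma}+C\nu^{1/(\gamma-1)}r^\mu .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{sub1}, test with $\zeta^{\gamma'}$, where $\zeta$ is a cutoff function,
and use Young's inequality. For \eqref{sub2}, apply Poincar\'e's inequality and
\eqref{sub1} on the balls $B_{2^{-k}r}(x)$, and sum over $k$. The series converges
because $\mu=1-\gamma'/\gamma>0$.
\end{proof}

Two consequences will be used. If $F\in L^{q_0}$, then $u\in L^p_{\rm loc}$. If
$\nu=1$ and $\fint_{B_r}F\le Cr^{-\gamma'}$ on all balls of radius $r\le1$, then
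\eqref{sub1} and Morrey's theorem give a $C^{0,\mu}$ bound for $u$.

The following lemma uses the method of Ishii and Lions \cite{IL}; see also
\cite{CLP}.

\begin{lemma}\label{lip}
Let $\Lambda\ge1$ and $\delta\ge0$. Suppose that $u$ and $v\in C^2(B_{3/4})$
satisfy
\[
 -\Delta u+H(Du)\ge-\Lambda,\qquad -\Delta v+H(Dv)\le\Lambda,\qquad |u-v|\le\delta
\]
in $B_{3/4}$, the first inequality in the viscosity sense. Suppose also that
$[u]_{C^{0,\mu}(B_{3/4})}\le\Lambda$. Then, with $L=L(d,H,\Lambda)$,
\[
 |u(x)-u(y)|\le L|x-y|+2\delta\qquad\text{for }x,y\in B_{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=t-t^{1+\mu/2}$, and choose $t_0\le1/8$ with $\phi'\ge1/2$ on
$[0,t_0]$. Fix $x_0\in B_{1/2}$. By the H\"older bound, it suffices to show that
for large $L$ the function
\[
 \Phi(x,y)=v(x)-u(y)-L\phi(|x-y|)-|x-x_0|^2-\delta
\]
is nonpositive on $\{|x-x_0|\le1/8,\ |x-y|\le t_0\}$.

Suppose that $\Phi$ has a positive maximum at $(\bar x,\bar y)$, and let
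$t=|\bar x-\bar y|$. Then $Lt/2+|\bar x-x_0|^2<\Lambda t^\mu$. Since
$(1-\mu)(\gamma-1)=1$, we obtain
\[
 t>0,\qquad L^{\gamma-1}\le C/t,\qquad |\bar x-x_0|\le Ct^{\mu/2},
\]
with $C=C(d,H,\Lambda)$. For large $L$ the maximum is therefore interior. Put
$n=(\bar x-\bar y)/t$ and $\xi=L\phi'(t)n$. Then
$Dv(\bar x)=\xi+2(\bar x-x_0)$.

Let $A=I-2n\otimes n$, and vary the points as $(\bar x+Az,\bar y+z)$. We see that
$u(\bar y+z)-\psi(z)$ has a local minimum at $z=0$, where
\[
 \psi(z)=v(\bar x+Az)-L\phi(t-2z\cdot n)-|\bar x+Az-x_0|^2 .
\]
Here $D\psi(0)=\xi$ and $\Delta\psi(0)=\Delta v(\bar x)-4L\phi''(t)-2d$. The two
differential inequalities give
\[
 -4L\phi''(t)\le2\Lambda+2d+H(\xi)-H\bigl(\xi+2(\bar x-x_0)\bigr)
 \le C+CL^{\gamma-1}t^{\mu/2}\le Ct^{\mu/2-1}.
\]
The left-hand side is at least $2\mu Lt^{\mu/2-1}$. This is impossible for large
$L$.
\end{proof}

\begin{lemma}\label{fp}
There is $t=t(d,\gamma)>1$ with the following property. Let $B'\Subset B$ be
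balls. If $m\ge0$, $\Delta m=\dv w$ in $B$ and $\int_B(m+\LL(m,w))\le M$, then
\[
 \|w\|_{L^t(B')}+\|m\|_{W^{1,t}(B')}\le C(B,B')\,M .
\]
\end{lemma}

\begin{proof}
By \eqref{flux}, $\|w\|_{L^1(B)}\le CM$. Up to a harmonic function, $m$ is the
convolution of $w1_B$ with a kernel of size $|x|^{1-d}$. Hence
$\|m\|_{L^s}\le CM$ on an intermediate ball, for $s=2d/(2d-1)$. On that ball,
\eqref{flux} gives $\|w\|_{L^t}\le CM$ with $1/t=1/\gamma'+1/(\gamma s)$. The
interior Calder\'on--Zygmund estimate completes the proof.
\end{proof}

We now introduce a class of solutions that is stable under scaling.

\begin{definition}\label{weak}
Let $\nu>0$ and $g\in L^\infty(\Omega)$. Let $u\in W^{1,\gamma}(\Omega)$ and
$m\ge0$, and set $w=-mDH(Du)$. We call $(u,m)$ a \emph{weak solution} in $\Omega$
with viscosity $\nu$ and potential $g$ if $e\in L^1(\Omega)$,
\begin{equation}\label{W1}
 -\nu\Delta u+H(Du)\le m^\alpha+g,\qquad \nu\Delta m=\dv w
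 \qquad\text{in }\mathcal D'(\Omega),
\end{equation}
and, for all $\eta\in C_c^2(\Omega)$,
\begin{equation}\label{W2}
 \int\eta\,(e+gm)=\int u\,w\cdot D\eta+\nu\int m\,(2Du\cdot D\eta+u\Delta\eta).
\end{equation}
\end{definition}

All terms in \eqref{W2} are integrable, since $u\in L^p_{\rm loc}$, $w\in L^{p'}$
and $mH(Du)\in L^1$. The identity is unchanged if a constant is added to $u$. If
$(u,m)$ is a weak solution in $B_r(x)$ and $A>0$, then
\begin{equation}\label{scale}
 \tilde u(y)=\frac{u(x+ry)}{rA},\qquad \tilde m(y)=A^{-\gamma/\alpha}m(x+ry)
\end{equation}
is a weak solution in $B_1$. Its viscosity is $\nu/(rA^{\gamma-1})$, its potential
is $A^{-\gamma}g(x+ry)$, and $\tilde e(y)=A^{-p}e(x+ry)$. The choice
$A=r^{-1/(\gamma-1)}$ preserves the viscosity. We call it the \emph{critical
rescaling}; it multiplies $u,m,w,g,e$ by
$r^{-\mu},r^\beta,r^{\beta+1},r^{\gamma'},r^\sigma$, respectively.

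The duality argument in the next proof follows \cite{CGPT}. Translation
arguments for the $H^1$ bound appear in \cite{GM,Kong}.

\begin{proposition}\label{exist}
There are $\lambda\in\R$ and a periodic weak solution $(u,m)$ with $\nu=1$ and
$g=V-\lambda$, such that $\int_{\T^d}m=1$, $\int_{\T^d}u=0$ and
\[
 |\lambda|+\int_{\T^d}e+\|m^{(1+\alpha)/2}\|_{H^1(\T^d)}\le C .
\]
Moreover, $u$ is the $L^1$ limit of functions $u_n\in C^2(\T^d)$ satisfying
$-\Delta u_n+H(Du_n)\ge V-\lambda_n$, with $\lambda_n\to\lambda$.
\end{proposition}

\begin{proof}
\textbf{Step 1: bounded couplings.} Replace $m^\alpha$ by
$f_n(m)=\min\{m^+,n\}^\alpha$. We apply the Leray--Schauder theorem for $(u,m-1)$
in the mean-zero subspace of $C^1\times C^0$, inverting the Laplacian in both
equations. For $0<\tau\le1$ we must bound the normalized solutions of
\[
 -\Delta u+\tau H(Du)+\lambda=\tau(f_n(m)+V),\qquad
 -\Delta m=\dv\bigl(\tau mDH(Du)\bigr).
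\]
By Schauder theory $u\in C^2$. Evaluating at the extrema of $u$ gives
$|\lambda|\le n^\alpha+\|V\|_\infty$. Lemmas~\ref{sub} and~\ref{lip}, applied to
$v=\tau^{1/(\gamma-1)}u$, bound $Dv$ independently of $\tau$. Since
$\tau DH(Du)=DH(Dv)$ and $\tau H(Du)=\gamma^{-1}DH(Dv)\cdot Du$, both equations
are linear with a bounded drift. Linear theory gives $m>0$ and the required
bounds. We obtain solutions $(u_n,\lambda_n,m_n)$ with $\tau=1$.

\textbf{Step 2: passage to the limit.} Put $w_n=-m_nDH(Du_n)$ and
$\LL_n=\LL(m_n,w_n)$. Integrating the first equation against $m_n$ and against
$1$, we find
\[
 \lambda_n=\int\bigl[\LL_n+m_n(f_n(m_n)+V)\bigr]
 =\int\bigl[f_n(m_n)+V-H(Du_n)\bigr].
\]
Since $f_n(s)\le\frac12sf_n(s)+2^\alpha$, the quantities $\lambda_n$ and
$\int[\LL_n+m_nf_n(m_n)+H(Du_n)]$ are bounded. By Lemma~\ref{fp}, along a
subsequence, $m_n\to m$ in $L^1$ and a.e., $w_n\rightharpoonup w$ in $L^t$,
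$u_n\rightharpoonup u$ in $W^{1,\gamma}$, and $\lambda_n\to\lambda$. Also
$f_n(m_n)\to m^\alpha$ in $L^1$, because $f_n(s)^{q_0}\le sf_n(s)$. By convexity
and Fatou's lemma, \eqref{W1} holds, $\int e\le C$, and $\int(e+gm)\le0$.

\textbf{Step 3: the energy identity.} By Jensen's inequality,
$-\Delta u_h+H(Du_h)\le(m^\alpha+g)_h$. Hence both
\[
 P_h=m\bigl[(m^\alpha+g)_h+\Delta u_h-H(Du_h)\bigr],\qquad
 Q_h=\LL(m,w)+w\cdot Du_h+mH(Du_h)
\]
are nonnegative. Since $\int(m\Delta u_h+w\cdot Du_h)=0$, we have
$\int(P_h+Q_h)\to\int(e+gm)\le0$. Thus $P_h,Q_h\to0$ in $L^1$. As $Du_h\to Du$
a.e., Fatou's lemma gives $w=-mDH(Du)$. Testing $\Delta m=\dv w$ with $\eta u_h$
gives
\[
 \int\eta\bigl[\LL+m(m^\alpha+g)_h-P_h-Q_h\bigr]
 =\int u_hw\cdot D\eta+\int m(2Du_h\cdot D\eta+u_h\Delta\eta).
\]
Now $u_h\to u$ in $L^p$, and $mH(Du_h)\le2Q_h+C\LL$ is equi-integrable. Letting
$h\to0$, we obtain \eqref{W2}.

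\textbf{Step 4: the $H^1$ bound.} Write $v^z=v(\cdot+z)$. The Lasry--Lions
monotonicity inequality for $(u_n,m_n)$ and its translate gives
\[
 \int\bigl(f_n(m_n^z)-f_n(m_n)\bigr)(m_n^z-m_n)
 \le\int m_n(V^z+V^{-z}-2V)\le C|z|^2 .
\]
Let $n\to\infty$, and use
$(a^\alpha-b^\alpha)(a-b)\ge c\,(a^{(1+\alpha)/2}-b^{(1+\alpha)/2})^2$. This bounds
the difference quotients of $m^{(1+\alpha)/2}$ in $L^2$.
\end{proof}

\section{Uniform Morrey and H\"older estimates}\label{s3}

We first show that the energy does not concentrate when the viscosity is small.
It is essential that $C_0$ below does not depend on $\theta$.

\begin{lemma}\label{large}
There is $C_0=C_0(d,\alpha,H)$ with the following property. For every
$\theta\in(0,1/4]$ there is $\nu_0>0$ such that every weak solution in $B_1$ with
$\nu+\|g\|_\infty\le\nu_0$ and $\fint_{B_1}e\le1$ satisfies
$\fint_{B_\theta}e\le C_0$.
\end{lemma}

\begin{proof}
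Let $(u_j,m_j)$ be weak solutions with $\nu_j+\|g_j\|_\infty\to0$,
$\fint_{B_1}e_j\le1$ and $\int_{B_{1/2}}u_j=0$. It suffices to show that, along a
subsequence, $\limsup\fint_{B_\theta}e_j\le C(d,\alpha,H)$.

\textbf{Step 1: compactness.} Along a subsequence,
\[
 m_j\rightharpoonup m\ \text{ in }L^{1+\alpha},\qquad
 m_j^\alpha\rightharpoonup f\ \text{ in }L^{q_0},\qquad
 w_j\rightharpoonup w\ \text{ in }L^{p'} .
\]
By \eqref{sub1}, we may also assume that $u_j\rightharpoonup u$ in
$W^{1,\gamma}_{\rm loc}$. By \eqref{sub2} and the maximal theorem in $L^{q_0}$,
the function $u_j$ differs from its averages on balls of radius $r$ by
$O(r^\mu)$ in $L^p_{\rm loc}$, uniformly in $j$. For fixed $r$, these averages
converge locally uniformly. Hence $u_j\to u$ strongly in $L^p_{\rm loc}$.

Passing to the limit in \eqref{W1} gives $H(Du)\le f$ a.e.\ and $\dv w=0$. In
particular $Du\in L^p(B_1)$, and $\int_{B_1}|Du|^p\le C$.

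\textbf{Step 2: convergence of the energy.} Fix $0\le\eta\in C_c^2(B_1)$. The
functions $m_j|Du_j|$ and $m_ju_j$ are bounded in $L^1_{\rm loc}$. The viscous
terms in \eqref{W2} therefore tend to zero, and
\begin{equation}\label{upper}
\begin{split}
 \lim\int\eta e_j&=\int u\,w\cdot D\eta=-\int\eta\,w\cdot Du\\
 &\le\int\eta\bigl[\LL(m,w)+mH(Du)\bigr]\le\int\eta\bigl[\LL(m,w)+mf\bigr].
\end{split}
\end{equation}
On the other hand, let $I_j=\int\eta(m_j^\alpha-m^\alpha)(m_j-m)\ge0$. Then
\[
 \int\eta e_j=\int\eta\LL(m_j,w_j)+\int\eta mf+I_j+o(1).
\]
By weak lower semicontinuity of $\int\eta\LL$, we conclude that $I_j\to0$ and that
both inequalities in \eqref{upper} are equalities. Since $\eta$ is arbitrary,
$m_j\to m$ locally in measure. Thus $f=m^\alpha$, and
\[
 w=-mDH(Du),\qquad mH(Du)=m^{1+\alpha}\qquad\text{a.e.}
\]
On $\{m=0\}$ we have $0\le H(Du)\le f=0$. Hence $H(Du)=m^\alpha$ a.e.\ in $B_1$,
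and
\[
 \lim\int\eta e_j=\gamma\int\eta\,H(Du)^{q_0}.
\]

\textbf{Step 3: the limit equation.} Let $\mathcal F=H^{q_0}$. Then
$D\mathcal F(Du)=-q_0w$, so $\dv D\mathcal F(Du)=0$. By \eqref{H}, the Hessian of
$\mathcal F$ is homogeneous of degree $p-2$ and positive definite away from the
origin. Theorem~\ref{plap} gives $|Du|\le C$ in $B_{1/2}$. Letting $\eta$ decrease
to $1_{\overline{B}_\theta}$ completes the proof.
\end{proof}

From now on, $(u,\lambda,m)$ is the solution of Proposition~\ref{exist}, and
$g=V-\lambda$.

\begin{proposition}\label{typeI}
We have $\fint_{B_r(x)}e\le Cr^{-\sigma}$ for all $x$ and all $r\le1$. Moreover,
$[u]_{C^{0,\mu}(\T^d)}\le C$.
\end{proposition}

\begin{proof}
Fix $\theta\le1/4$ with $C_0\theta^\sigma\le1$, and let $\nu_0$ be given by
Lemma~\ref{large}. Put $E(r)=r^\sigma\fint_{B_r(x)}e$. Choose $T$, depending only
on the data, such that
\[
 E(1)\le T,\qquad T^{-(\gamma-1)/p}+T^{-\gamma/p}\|g\|_\infty\le\nu_0 .
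\]
Suppose that $r\le1$ and $E(r)\le T$. Apply \eqref{scale} with
$A^p=Tr^{-\sigma}$. Since $\sigma(\gamma-1)=p$, the new viscosity is
$T^{-(\gamma-1)/p}$. The new potential is bounded by $T^{-\gamma/p}\|g\|_\infty$,
and $\fint_{B_1}\tilde e\le1$. Lemma~\ref{large} gives
$E(\theta r)\le C_0\theta^\sigma T\le T$. By induction, $E(\theta^k)\le T$ for all
$k$, which proves the first assertion.

By H\"older's inequality, $\fint_{B_r(x)}(m^\alpha+|g|)\le Cr^{-\gamma'}$. The
H\"older estimate now follows from Lemma~\ref{sub}.
\end{proof}

Next we recover a differential inequality in the direction opposite to
\eqref{W1}. The functions $u_n$ are not known to converge uniformly, so we use
sliding paraboloids, as in \cite{Savin}.

\begin{lemma}\label{super}
The function $u$ is a viscosity supersolution of $-\Delta u+H(Du)=g$.
\end{lemma}

\begin{proof}
Fix $\tau\in(0,1)$ and $\phi\in C^\infty(\T^d)$ with $|u-\phi|\le\tau$. Let
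$v=u_n-\phi$. Let $\Gamma_n\subset\T^d$ be the set of points that minimize
$x\mapsto v(x)+\tau|x-y|^2$ over $\R^d$ for some $y$. On $\Gamma_n$ we have
\[
 v\le\min v+\tau d,\qquad |Dv|\le2\tau\sqrt d,\qquad D^2v\ge-2\tau I .
\]
Since $\Delta u_n\le H(Du_n)+C$, the matrix $D^2v$ is bounded on $\Gamma_n$,
independently of $n$. The map $x\mapsto x+Dv(x)/(2\tau)$ sends $\Gamma_n$ onto
$\T^d$. By the area formula, $|\Gamma_n|$ is bounded below independently of $n$.

Since $u_n\to u$ in measure, for large $n$ the set $\Gamma_n$ contains a point
where $u_n\ge u-\tau$. Hence $\min v\ge-(d+2)\tau$, and $u_n\ge u-(d+3)\tau$
everywhere. As $\tau$ is arbitrary, $u_n\ge u-o(1)$ uniformly. Together with
convergence in measure, this shows that $u$ is the lower half-relaxed limit of
$(u_n)$. The stability of viscosity supersolutions gives the claim.
\end{proof}

\section{Regularity on balls of small mass}\label{s4}

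For $0<r\le1$, set
\[
 N(x,r)=\fint_{B_r(x)}(m+1),\qquad a(x,r)=r^\beta N(x,r),\qquad
 \omega(x,r)=r^{-\mu}\osc_{B_r(x)}u+r^{\gamma'} .
\]
By Proposition~\ref{typeI}, $a$ and $\omega$ are bounded by $C$. The next two
lemmas show that each of them controls the decay of the other.

\begin{lemma}\label{flat}
There is $\kappa=\kappa(d,\alpha,\gamma)>0$ such that, for $0<\rho,r\le1$,
\[
 \omega(x,\rho r)\le C\rho^{1-\mu}+C\rho^{-\mu}a(x,r)^\kappa .
\]
\end{lemma}

\begin{proof}
Apply the critical rescaling to $B_r(x)$, and write $a=a(x,r)$. Then
$\int_{B_1}\tilde m\le Ca$ and $\int_{B_1}\tilde m^{1+\alpha}\le C$. Also
$|\tilde g|\le Cr^{\gamma'}\le Ca^\alpha$. By H\"older's inequality,
\[
 \int_{B_1}(\tilde m^\alpha+|\tilde g|)\le Ca^{\kappa_1},\qquad
 \kappa_1=\min\{\alpha,1/\alpha\}.
\]
Let $h=a^{\kappa_1/d}$ and $\kappa=\kappa_1\mu/d$. If $h>1/4$ or $\rho>1/2$, the
claim follows from $\omega\le C$. Otherwise, in $B_{3/4}$,
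\[
 -\Delta\tilde u_h+H(D\tilde u_h)\le Ch^{-d}a^{\kappa_1}=C,\qquad
 |\tilde u_h-\tilde u|\le Ch^\mu .
\]
Lemmas~\ref{lip} and~\ref{super} give $\osc_{B_\rho}\tilde u\le C\rho+Ca^\kappa$.
Since $(\rho r)^{\gamma'}\le\rho^{1-\mu}$, the claim follows.
\end{proof}

\begin{lemma}\label{mass}
For $0<r\le R\le1$,
\[
 N(x,r)\le4^dN(x,R)\exp\Bigl(C\int_r^R\omega(x,s)^{1/\gamma'}\frac{ds}{s}\Bigr).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We show that, for $r\le1$,
\begin{equation}\label{smallflux}
 \fint_{B_{r/4}(x)}|w|\le\frac Cr\,\omega(x,r)^{1/\gamma'}N(x,r).
\end{equation}
Apply the critical rescaling and drop the tildes. Write $\omega=\omega(x,r)$ and
$M=\int_{B_1}m$. After subtracting a constant from $u$, we have
$|u|+|g|\le C\omega\le C$ in $B_1$.

Take $\eta=\zeta^\gamma$ in \eqref{W2}, where $\zeta$ is a cutoff function in
$B_1$ equal to $1$ on $B_{3/4}$. Since $m|Du|\le C(|w|+m)$, inequality
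\eqref{flux} gives
\[
 \int\zeta^\gamma e\le C\int\zeta^{\gamma-1}|w|+CM
 \le C\Bigl(\int\zeta^\gamma e\Bigr)^{1/\gamma'}M^{1/\gamma}+CM .
\]
Thus $\int_{B_{3/4}}e\le CM$. By Lemma~\ref{fp},
$\int_{B_{1/2}}(|w|+|Dm|)\le CM$.

Now let $\eta$ be a cutoff function in $B_{1/2}$ equal to $1$ on $B_{1/4}$. We
have $\int mDu\cdot D\eta=-\int u\dv(mD\eta)$, as one sees by truncating $m$.
Hence \eqref{W2} yields
\[
 \int_{B_{1/4}}e\le C\omega\int_{B_{1/2}}(m+|w|+|Dm|)\le C\omega M .
\]
By \eqref{flux}, $\int_{B_{1/4}}|w|\le C\omega^{1/\gamma'}M$. Scaling back proves
\eqref{smallflux}.

\textbf{Step 2.} The field $Dm-w$ is locally integrable and divergence free.
Testing it with the Lipschitz function $(r^2-|y-x|^2)^+$ gives
\[
 \partial_rN(x,r)=\frac1r\fint_{B_r(x)}Dm\cdot(y-x)\,dy
 =\frac1r\fint_{B_r(x)}w\cdot(y-x)\,dy .
\]
By \eqref{smallflux},
$|\partial_rN(x,r)|\le Cr^{-1}\omega(x,4r)^{1/\gamma'}N(x,4r)$ for $r\le1/4$. For
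$r\in[R/4,R]$ we simply have $N(x,r)\le4^dN(x,R)$. Therefore, for all $r\le R$,
\[
 N(x,r)\le4^dN(x,R)+C\int_r^R\omega(x,s)^{1/\gamma'}N(x,s)\frac{ds}s .
\]
Gronwall's lemma finishes the proof.
\end{proof}

\begin{proposition}\label{eps}
There is $\varepsilon_0\in(0,1)$, depending only on the data, with the following
property. If $r\le1$ and $a(x,r)\le\varepsilon_0$, then $u,m\in C^1(B_{r/8}(x))$
and
\begin{equation}\label{epsbounds}
 m\le Cr^{-\beta},\qquad |Du|^\gamma\le Cr^{-\gamma'},\qquad |Dm|\le Cm/r
 \qquad\text{in }B_{r/8}(x).
\end{equation}
If in addition $m(x)>0$, then $u,m\in C^2(B_{r/8}(x))$, both equations in
\eqref{mfg} hold there, and $|D^2u|\le Cr^{-\gamma'}$ there.
\end{proposition}

\begin{proof}
\textbf{Step 1: decay of the mass.} Let $\theta\in(0,1)$, and suppose that
$a(y,R)\le\theta^{1/\kappa}$. Lemma~\ref{flat} gives
$\omega(y,\rho R)\le C\rho^{1-\mu}$ for $\theta\le\rho\le1$. By Lemma~\ref{mass},
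$N(y,\theta R)\le C_1N(y,R)$, with $C_1$ independent of $\theta$. Fix $\theta$
with $C_1\theta^{\beta/2}\le1$, and put $\varepsilon_1=\theta^{1/\kappa}$. Then
$a(y,R)\le\varepsilon_1$ implies $a(y,\theta R)\le\theta^{\beta/2}a(y,R)$. By
iteration,
\[
 a(y,\rho R)\le C\rho^{\beta/2}\qquad\text{for }0<\rho\le1 .
\]

\textbf{Step 2: the density is bounded.} Let $0<s<1$. Apply Lemma~\ref{flat}
between the radii $\rho^sR$ and $\rho R$. This gives
\[
 \omega(y,\rho R)\le C\rho^{(1-s)(1-\mu)}+C\rho^{s\kappa\beta/2-(1-s)\mu}.
\]
For $s$ close to $1$, both exponents are positive. The integral in
Lemma~\ref{mass} then converges at zero, so $N(y,\rho R)\le CR^{-\beta}$ for all
$\rho\le1$.

Set $\varepsilon_0=2^{-d}\varepsilon_1$. If $a(x,r)\le\varepsilon_0$, then
$a(y,r/2)\le\varepsilon_1$ for every $y\in B_{r/2}(x)$. Hence $m\le Cr^{-\beta}$
a.e.\ in $B_{r/2}(x)$.

\textbf{Step 3: higher regularity.} Apply the critical rescaling and drop the
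tildes. Now $m^\alpha+|g|\le C$ in $B_{1/2}$. Use Lemma~\ref{lip} on $B_{1/2}$ in
place of $B_1$, with $v=u_h$, and let $h\to0$. We obtain $|Du|\le C$ in
$B_{1/4}$.

By \eqref{W1}, $\Delta u\ge-C$ in $B_{1/4}$. By Lemma~\ref{super} and the
Lipschitz bound, $\Delta u\le C$ there in the viscosity sense, and hence in
distributions. Thus $u\in W^{2,s}_{\rm loc}(B_{1/4})$ for all $s<\infty$, and the
drift $DH(Du)$ is bounded in $C^{0,1/2}(B_{1/5})$. Linear theory for the
Fokker--Planck equation gives $m\in C^1(B_{1/5})$. The Schauder estimate and
Harnack's inequality give
\[
 \sup_{B_{1/7}}|Dm|\le C\sup_{B_{1/6}}m\le C\inf_{B_{1/6}}m .
\]
This proves \eqref{epsbounds}.

Suppose that $m(0)>0$, so that $m>0$ in $B_{1/6}$. For $\eta\in C_c^2(B_{1/6})$ we
may now test $\Delta m=\dv w$ with $\eta u$. Comparing with \eqref{W2}, we find
\[
 \int\eta\,m\bigl[m^\alpha+g+\Delta u-H(Du)\bigr]=0 .
\]
Hence the Hamilton--Jacobi equation holds a.e.\ in $B_{1/6}$. The function
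$m^\alpha+g$ has Lipschitz norm at most $C$ in $B_{1/7}$. Schauder theory gives
$|D^2u|\le C$ in $B_{1/8}$, with $D^2u$ H\"older continuous. Since $\gamma>2$,
$D^2H$ is locally H\"older continuous, and so $m\in C^2(B_{1/8})$.
\end{proof}

\section{Maximal regularity: proofs of the main theorems}\label{s5}

Define
\[
 r(x)=\sup\{r\in(0,1]:\ a(x,r)\le\varepsilon_0\},\qquad
 \Sigma=\{x\in\T^d:\ r(x)=0\},
\]
with the convention $\sup\emptyset=0$. The function $a(x,\cdot)$ is continuous and
$a(x,1)\ge1$. Hence
\begin{equation}\label{critical}
 a(x,r(x))=\varepsilon_0\qquad\text{for }x\notin\Sigma .
\end{equation}
By Proposition~\ref{eps}, $m$ is bounded in $B_{r(x)/8}(x)$, so this ball does not
meet $\Sigma$. Thus $\Sigma$ is closed, and $m\in C^1(\T^d\setminus\Sigma)$. No
Lebesgue point of $m$ lies in $\Sigma$, so $|\Sigma|=0$.

Identity \eqref{critical} says that $m$ is large on average in $B_{r(x)}(x)$. We
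now transfer this information to the center.

\begin{proposition}\label{lower}
We have $m(x)\ge c\,r(x)^{-\beta}$ for every $x\notin\Sigma$.
\end{proposition}

\begin{proof}
Let $R=r(x)$ if $r(x)^\beta\le\varepsilon_0/2$, and $R=\sqrt d$ otherwise. In both
cases $r(x)\le R\le Cr(x)$. Put $\tilde m(y)=R^\beta m(x+Ry)$. Then
\begin{equation}\label{twosided}
 \int_{B_1}\tilde m\ge c,\qquad \int_{B_2}\tilde m^{1+\alpha}\le C .
\end{equation}
The lower bound follows from \eqref{critical} in the first case, and from
$\int_{\T^d}m=1$ in the second. The upper bound follows from
Proposition~\ref{typeI} and periodicity. By \eqref{twosided} and H\"older's
inequality, there is $c_1>0$ such that the set
\[
 G=\{y\in B_1:\ x+Ry\notin\Sigma,\ \tilde m(y)\ge c_1\}
\]
has measure at least $c_1$. By Proposition~\ref{eps}, there is $c_2\in(0,1)$ such
that $\tilde m$ is $C^1$ and $|D\tilde m|\le C\tilde m$ in $B_{c_2}$. Both $c_1$
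and $c_2$ depend only on the data.

Let $\rho\le c_2/8$ satisfy $(\rho\sqrt d)^\beta\le\varepsilon_0/2$. Call
$y\in B_1$ \emph{bad} if $a(x+Ry,\rho R)>\varepsilon_0$. At a bad point,
$\fint_{B_\rho(y)}\tilde m\ge\frac12\varepsilon_0\rho^{-\beta}$, and so
\[
 \int_{B_\rho(y)}\tilde m^{1+\alpha}\ge c\rho^{d-\sigma}.
\]
Take a maximal $2\rho$-separated set of bad points. By \eqref{twosided}, the bad
points are covered by at most $C\rho^{\sigma-d}$ balls of radius $2\rho$. Those
balls which are not contained in $B_{c_2}$ lie at distance at least $c_2/2$ from
the origin. The cone from the origin over such a ball meets $B_1$ in a set of
measure at most $C\rho^{d-1}$. The union of these cones therefore has measure at
most $C\rho^{\sigma-1}$ in $B_1$.

Since $\sigma>\gamma'>1$, we can fix $\rho$, depending only on the data, with
$C\rho^{\sigma-1}<c_1$. Then some $y\in G$ lies outside all these cones. Every
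point of the segment $[0,y]$ is either in $B_{c_2}$ or not bad. By
Proposition~\ref{eps}, $\tilde m$ is $C^1$ near the segment, and
$|D\tilde m|\le C\rho^{-1}\tilde m$ on it. Gronwall's lemma gives
$\tilde m(0)\ge c_1\exp(-C/\rho)$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
\textbf{Step 1: pointwise estimates.} The bounds \eqref{morrey} were proved in
Proposition~\ref{typeI}. Since $r(x)\le1$, Proposition~\ref{lower} gives $m\ge c$
outside $\Sigma$. Proposition~\ref{eps} then shows that $(u,m)$ is a classical
solution there, and that at every $x\notin\Sigma$,
\[
 |D^2u|+|Du|^\gamma+|D\log m|^{\gamma'}\le Cr(x)^{-\gamma'}\le Cm^\alpha .
\]
This is \eqref{pointwise}. In particular, $|D(m^{-1/\beta})|\le C$ outside
$\Sigma$. If $\Sigma\ne\emptyset$, we also have
\begin{equation}\label{distance}
 m(x)^{-1/\beta}\le Cr(x)\le C\dist(x,\Sigma).
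\end{equation}
Hence $m^{-1/\beta}$, extended by zero on $\Sigma$, is Lipschitz on $\T^d$. Its
zero set is exactly $\Sigma$.

\textbf{Step 2: integrability.} We use Hedberg's argument \cite{Hed}. Let
$\phi=m^{(1+\alpha)/2}$. By Poincar\'e's inequality and \eqref{morrey}, for a.e.\
$x$ and all $r\le1$,
\[
 \phi(x)\le Cr\,\mathcal M(|D\phi|)(x)+\fint_{B_r(x)}\phi
 \le Cr\,\mathcal M(|D\phi|)(x)+Cr^{-\sigma/2}.
\]
Choosing $r=(1+\mathcal M(|D\phi|)(x))^{-2/(\sigma+2)}$ gives
$\phi\le C(1+\mathcal M(|D\phi|))^{\sigma/(\sigma+2)}$. We have
$\|D\phi\|_{L^2}\le C$ by Proposition~\ref{exist}, and
$\gamma'q_\alpha=\sigma+2$. The maximal theorem therefore yields
\begin{equation}\label{integrability}
 \int_{\T^d}m^{\alpha q_\alpha}=\int_{\T^d}\phi^{2(\sigma+2)/\sigma}\le C .
\end{equation}
By \eqref{pointwise}, $|Du|^\gamma$ is also bounded in $L^{q_\alpha}$.

\textbf{Step 3: the set $\Sigma$.} Suppose that $\Sigma\ne\emptyset$. By
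\eqref{distance} and \eqref{integrability}, the function
$\dist(\cdot,\Sigma)^{-\sigma-2}$ is integrable. This forces $\sigma+2<d$, that
is, $\alpha>\alpha_*$. Since $|\Sigma|=0$, it also gives
\begin{equation}\label{tube}
 \bigl|\{\dist(\cdot,\Sigma)<r\}\bigr|=o(r^{\sigma+2})\qquad\text{as }r\to0 .
\end{equation}
Thus $\Sigma$ is covered by $o(r^{\sigma+2-d})$ balls of radius $r$, and
$\mathcal H^{d-2-\sigma}(\Sigma)=0$.

\textbf{Step 4: the equation holds across $\Sigma$.} If $\Sigma\neq\emptyset$, let
$\chi_r$ be smooth, vanish near $\Sigma$, equal $1$ where
$\dist(\cdot,\Sigma)\ge r$, and satisfy $|D^k\chi_r|\le Cr^{-k}$ for $k=0,1,2$.
For $\varphi\in C^\infty(\T^d)$,
\[
 \int u\,\Delta(\varphi\chi_r)=\int\bigl[H(Du)-m^\alpha-g\bigr]\varphi\chi_r .
\]
Since $u$ is bounded, \eqref{tube} shows that the terms containing derivatives of
$\chi_r$ tend to zero. Hence $\Delta u=H(Du)-m^\alpha-g$ in $\mathcal D'(\T^d)$.
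The Calder\'on--Zygmund estimate gives \eqref{maxreg}. As $q_\alpha>q_0$, the
triple $(u,\lambda,m)$ is a strong solution.

\textbf{Step 5: uniqueness.} Let $(\hat u,\hat\lambda,\hat m)$ be another strong
solution. The densities belong to $L^{q_0'}$, the fluxes to $L^{p'}$, and the
value functions to $W^{2,q_0}\cap W^{1,p}$. By mollification, we may test both
Fokker--Planck equations with $u-\hat u$. This justifies the Lasry--Lions identity
\[
 \int(m^\alpha-\hat m^\alpha)(m-\hat m)
 +\int m\,\mathcal R(D\hat u,Du)+\int\hat m\,\mathcal R(Du,D\hat u)=0,
\]
where $\mathcal R(\xi',\xi)=H(\xi')-H(\xi)-DH(\xi)\cdot(\xi'-\xi)$. All three terms
are nonnegative. Hence $\hat m=m$. Since $m>0$ and $H$ is strictly convex,
$D\hat u=Du$. The normalization gives $\hat u=u$, and then $\hat\lambda=\lambda$.
\end{proof}

\begin{remark}
The pair $(m,-mDH(Du))$ minimizes
$\int[\LL(m,w)+m^{1+\alpha}/(1+\alpha)+Vm]$ among probability densities satisfying
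$\Delta m=\dv w$. Indeed, let $(\hat m,\hat w)$ be a competitor of finite energy.
Testing its constraint with $u$ gives
$\int[\LL(\hat m,\hat w)+(m^\alpha+V)\hat m]\ge\lambda$, with equality at $(m,w)$.
Convexity of $s^{1+\alpha}$ then proves the claim. For $H(\xi)=|\xi|^\gamma$ and
$\alpha=\alpha_*$, our solution is therefore the variational solution of
\cite{Kong}.
\end{remark}

\end{document}
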